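\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\lam}{\lambda_\gamma}

\begin{document}

\title[Sharp Brunn--Minkowski inequalities in Gauss space]{Sharp Brunn--Minkowski inequalities for the Gaussian principal frequency and their equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lam$ be the first Dirichlet eigenvalue of the Ornstein--Uhlenbeck operator in $\R^n$. We prove that $\sqrt{\lam}$ is convex under Minkowski addition of arbitrary open sets, and that $\sqrt{\lam+n}-\sqrt{\lam}$ is concave on origin-symmetric convex bodies. The exponent in the first statement is optimal. The second is optimal among inequalities for $\lam/n$, and extends to all convex bodies with a barycenter term. We also find the equality cases for all connected open sets. This answers a question and settles a conjecture of Colesanti, Francini, Livshyts and Salani.
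\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the behaviour of the Gaussian principal frequency under Minkowski addition. This functional is known to be convex. We study how far the convexity can be strengthened, first for arbitrary sets and then for convex sets in a given dimension, and when equality occurs.

Throughout, a \emph{domain} is a nonempty connected open subset of $\R^n$, and
$$
\Omega_t=(1-t)\Omega_0+t\Omega_1=\{(1-t)x_0+tx_1\colon x_0\in\Omega_0,\ x_1\in\Omega_1\}.
$$

\subsection{Background in the Lebesgue case}
Let $\lambda(\Omega)$ be the first Dirichlet eigenvalue of the Laplacian. Brascamp and Lieb \cite{BL} showed that $\lambda$ is convex under Minkowski addition. Since $\lambda$ is homogeneous of degree $-2$, convexity improves by rescaling to
\begin{equation}\label{BL}
\lambda(\Omega_t)^{-1/2}\ge(1-t)\lambda(\Omega_0)^{-1/2}+t\lambda(\Omega_1)^{-1/2}.
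\end{equation}
A probabilistic proof is due to Borell \cite{Borell}, and the equality cases for convex sets to Colesanti \cite{Col}.

\subsection{The Gaussian eigenvalue of arbitrary sets}
Let $\gamma$ be the standard Gaussian measure. For a nonempty open set $\Omega$, possibly unbounded, put
$$
\lam(\Omega)=\inf\left\{\frac{\int|\nabla u|^2\,d\gamma}{\int u^2\,d\gamma}\colon u\in C_c^\infty(\Omega),\ u\not\equiv0\right\}.
$$
This is the first Dirichlet eigenvalue of $-L$, where $Lu=\Delta u-\langle x,\nabla u\rangle$. For a domain $\Omega$, let $u_\Omega$ be the positive eigenfunction, normalized so that $\mu_\Omega=u_\Omega^2\gamma$ is a probability measure.

Colesanti, Francini, Livshyts and Salani \cite[Theorem 1.2]{CFLS} proved that bounded open sets satisfy
\begin{equation}\label{CFLS}
\lam(\Omega_t)\le(1-t)\lam(\Omega_0)+t\lam(\Omega_1).
\end{equation}
Other proofs, and versions for Schr\"odinger operators and the Gaussian $p$-Laplacian, appear in \cite{BCR,Car,CQS1,CQS2}. As $\lam$ is not homogeneous, rescaling does not improve \eqref{CFLS}. Nevertheless, the following holds. We write $W_2$ for the quadratic Wasserstein distance.

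\begin{theorem}\label{thm root}
Let $\Omega_0,\Omega_1$ be nonempty open subsets of $\R^n$ and let $t\in(0,1)$. Then
\begin{equation}\label{root}
\sqrt{\lam(\Omega_t)}\le(1-t)\sqrt{\lam(\Omega_0)}+t\sqrt{\lam(\Omega_1)}.
\end{equation}
If $\Omega_0$ and $\Omega_1$ are connected, then also
\begin{equation}\label{stab}
\lam(\Omega_t)\le(1-t)\lam(\Omega_0)+t\lam(\Omega_1)-\frac{t(1-t)}4\,W_2^2(\mu_{\Omega_0},\mu_{\Omega_1}).
\end{equation}
The exponent $1/2$ in \eqref{root} and the constant $1/4$ in \eqref{stab} are optimal in every dimension.
\end{theorem}

Equality in \eqref{CFLS} was characterized in \cite{CFLS} for symmetric convex sets of class $C^{2,\alpha}_+$. Qin \cite{Qin} showed that two bounded convex sets giving equality are translates of each other. It is conjectured in \cite{CFLS} that, in general, equality means that both sets are the same convex set up to null sets. We prove this in the following precise form.

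\begin{theorem}\label{thm equality}
Let $\Omega_0,\Omega_1$ be domains and let $t\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item[(a)] equality holds in \eqref{CFLS};
\item[(b)] equality holds in \eqref{root};
\item[(c)] there is an open convex set $K\supset\Omega_0\cup\Omega_1$ such that $K\setminus\Omega_0$ and $K\setminus\Omega_1$ have zero $W^{1,2}$-capacity.
\end{enumerate}
\end{theorem}

\begin{remark}
Both departures from the wording of the conjecture are necessary. Let $B_2^n$ be the open unit ball. If $n\ge2$ and $\Omega_0=\Omega_1$ is $B_2^n$ with a small closed $(n-1)$-dimensional disk removed, then the removed set is null but \eqref{CFLS} is strict. The disconnected set $\Omega_0=B_2^n\cup(B_2^n+y)$ gives equality with $\Omega_1=B_2^n$ when $|y|$ is large.
\end{remark}

\subsection{The dimensional inequality}
Confirming a conjecture of Gardner and Zvavitch \cite{GZ}, and building on \cite{KL}, Eskenazis and Moschidis \cite{EM} proved that $\gamma^{1/n}$ is concave on symmetric convex sets. It is asked in \cite{CFLS} whether \eqref{CFLS} has an improvement of this kind. Mar\'in Sola and Salerno \cite{MS} found that the first candidate, concavity of $\lam^{-1/2}$, fails even for centered disks. In a different direction, Faifman and Polterovich \cite{FP} proved that $s\mapsto\lam(P^sK)$ is convex when $K$ is symmetric and convex and $P$ is positive definite.

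We obtain a dimensional inequality for all bounded convex domains. For such a domain $\Omega$, define $m(\Omega)\in\R^n$ and $r(\Omega)\in(0,1)$ by
\begin{equation}\label{def r}
m=\int x\,d\mu_\Omega,\qquad 4\lam(\Omega)=|m|^2+n\Big(\frac1r-r\Big)^2.
\end{equation}
We shall see that $4\lam(\Omega)>|m|^2$, so $r$ is well defined. The last expression in \eqref{def r} is the Fisher information, relative to $\gamma$, of the normal law with mean $m$ and covariance $r^2I$.

\begin{theorem}\label{thm dim}
Let $\Omega_0,\Omega_1$ be bounded convex domains in $\R^n$ and let $t\in(0,1)$. Set
$$
m_t=(1-t)m(\Omega_0)+t\,m(\Omega_1),\qquad r_t=(1-t)r(\Omega_0)+t\,r(\Omega_1).
$$
Then
\begin{equation}\label{dim}
4\lam(\Omega_t)\le|m_t|^2+n\Big(\frac1{r_t}-r_t\Big)^2,
\end{equation}
with equality if and only if $\Omega_0=\Omega_1$.
\end{theorem}

For convex sets \eqref{dim} implies \eqref{root}, by the convexity of $1/r-r$ and the triangle inequality in $\R^{n+1}$. For symmetric sets the barycenters vanish, and we get the analogue of the Eskenazis--Moschidis theorem.

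\begin{corollary}\label{cor sym}
Let $\Omega_0,\Omega_1$ be bounded convex domains in $\R^n$, symmetric about the origin. Let $t\in(0,1)$ and write $\lambda_s=\lam(\Omega_s)$. Then
\begin{equation}\label{sym}
\sqrt{\lambda_t+n}-\sqrt{\lambda_t}\ge(1-t)\big(\sqrt{\lambda_0+n}-\sqrt{\lambda_0}\big)+t\big(\sqrt{\lambda_1+n}-\sqrt{\lambda_1}\big).
\end{equation}
In particular,
\begin{equation}\label{shift}
\Big(\lambda_t+\frac n2\Big)^{-1/2}\ge(1-t)\Big(\lambda_0+\frac n2\Big)^{-1/2}+t\Big(\lambda_1+\frac n2\Big)^{-1/2}.
\end{equation}
Equality holds in either inequality only if $\Omega_0=\Omega_1$.
\end{corollary}

\begin{remark}\label{rem sharp}
Both inequalities are sharp (see Section \ref{sec sharp}). Inequality \eqref{sym} gives the least continuous upper bound for $\lambda_t/n$ in terms of $\lambda_0/n$, $\lambda_1/n$ and $t$ that holds in all dimensions. In each fixed dimension, the shift $n/2$ in \eqref{shift} cannot be decreased. Applied to $\varepsilon\Omega_0$ and $\varepsilon\Omega_1$, either inequality tends to \eqref{BL} as $\varepsilon\to0$.
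\end{remark}

\subsection{The strategy of the proofs}
Each domain carries a diffusion which never leaves it and has invariant measure $\mu_\Omega$. We drive the diffusions of $\Omega_0$ and $\Omega_1$ with the same Brownian motion. Their convex combination stays in $\Omega_t$, and its energy bounds $\lam(\Omega_t)$ from above. Equal speeds give Theorems \ref{thm root} and \ref{thm equality}. For Theorem \ref{thm dim} we use the speeds $r(\Omega_i)^2$. This creates an error in the potential energy, which we absorb by means of the spectral gap of $\mu_{\Omega_i}$.

Several ingredients have precedents. Combining Brownian motions with different diffusion constants is an idea of Borell \cite{Borell}. Couplings of ground state diffusions are used in work on the fundamental gap; see \cite{CWY}. The relevance of the harmonic oscillator was pointed out by E.~Milman \cite[Remark 3.2]{CFLS}. The Poincar\'e inequality for strongly log-concave measures is central to \cite{KL,EM}, and couplings were applied to the Gardner--Zvavitch problem in \cite{AR,AL}. The square root in \eqref{root} is also what Ehrhard's inequality \cite{Ehr} suggests when applied to paths of the Ornstein--Uhlenbeck process.

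Inequality \eqref{root} is the best one involving a power mean. We have not determined the best upper bound, over all open sets, for each prescribed pair of values $\lam(\Omega_0),\lam(\Omega_1)$. We expect parallel half-spaces to be extremal, and leave this open.

\medskip
\noindent{\bf Conjecture.} \emph{For a bounded domain $\Omega$, define $h(\Omega)\in\R$ by $\lam(\Omega)=\lam(\{x\colon\langle x,e_1\rangle<h(\Omega)\})$. Then $h(\Omega_t)\ge(1-t)h(\Omega_0)+th(\Omega_1)$.}

\section{Preliminaries}

We write $t_0=1-t$ and $t_1=t$. Operators act on vector-valued functions componentwise.

\subsection{Ground states}
Let $\Omega$ be a domain and $v\in\R^n$. The substitution $\psi(x)=(2\pi)^{-n/4}e^{-|x+v|^2/4}u(x+v)$ turns $-L+n/2$ on $\Omega+v$ into the Dirichlet operator
$$
H=-\Delta+\tfrac14|x+v|^2\quad\text{on }L^2(\Omega).
$$
Its spectrum is discrete, and its first eigenvalue $E=\lam(\Omega+v)+n/2$ is simple. The normalized first eigenfunction $\psi$ is smooth and positive in $\Omega$. Extended by zero, it satisfies $\psi\in W^{1,2}(\R^n)$ and $|x|\psi\in L^2(\R^n)$. Set
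$$
\mu=\psi^2dx,\qquad b=-2\nabla\ln\psi,\qquad Ng=\psi^{-1}(H-E)(\psi g).
$$
We call $(\mu,b,N)$ the \emph{ground state} of the pair $(\Omega,v)$. The operator $N$ is self-adjoint and nonnegative in $L^2(\mu)$, and $\mu$ is the translate of $\mu_{\Omega+v}$ by $-v$. Integration by parts and the definition of $E$ give
\begin{equation}\label{moments}
\int b\,d\mu=0,\qquad\int\langle b,x\rangle\,d\mu=n,\qquad\int(|b|^2+|x+v|^2)\,d\mu=4\lam(\Omega+v)+2n.
\end{equation}

\subsection{The ground state diffusion}
Let $B$ be a standard Brownian motion in $\R^n$. The equation
$$
dX=-b(X)\,ds+\sqrt2\,dB
$$
has a unique strong solution until it leaves all compact subsets of $\Omega$. By the Girsanov and Feynman--Kac formulas its transition semigroup is $e^{-sN}$ (this is Doob's transform; see \cite[Chapter 4]{Pinsky}). Since $e^{-sN}1=1$, the solution with initial law $\mu$ stays in $\Omega$ forever and has law $\mu$ at all times. No regularity of $\partial\Omega$ is needed. Taking expectations in the equation gives $e^{-sN}x-x=-\int_0^se^{-\tau N}b\,d\tau$. As $b\in L^2(\mu)$, the map $x$ belongs to the domain of $N$ and
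\begin{equation}\label{Nx}
Nx=b.
\end{equation}

If $\Omega$ is bounded and convex, then $u_{\Omega+v}$ is log-concave \cite[Theorem 1.7]{CFLS}. Thus $\mu=e^{-W}dx$ on $\Omega$, with $\nabla^2W\ge I$. The variance inequality \cite[Theorem 4.1]{BL} then gives $\operatorname{Var}_\mu(g)\le\int|\nabla g|^2d\mu$, and hence
\begin{equation}\label{gap}
N\ge1\quad\text{on the functions of $\mu$-mean zero.}
\end{equation}

\section{The proof of Theorem \ref{thm root}}

Fix $t\in(0,1)$. For $i=0,1$, let $\Omega_i$ be a domain, let $v_i\in\R^n$ and $r_i>0$, and let $(\mu_i,b_i,N_i)$ be the ground state of $(\Omega_i,v_i)$. Put
$$
r=t_0r_0+t_1r_1,\qquad\theta_i=t_ir_i/r,\qquad A_i=r_i^2N_i.
$$
We consider the following functions of $(x_0,x_1)\in\Omega_0\times\Omega_1$:
\begin{gather*}
Z_i=x_i/r_i,\qquad Y_i=r_ib_i(x_i),\qquad\bar Z=\theta_0Z_0+\theta_1Z_1,\qquad\bar Y=\theta_0Y_0+\theta_1Y_1,\\
D=Z_1-Z_0,\qquad\dot D=Y_0-Y_1.
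\end{gather*}
Note that $\theta_0+\theta_1=1$ and, by \eqref{Nx}, $A_iZ_i=Y_i$. Finally, let
$$
\mathcal T_j=r_0\frac{\partial}{\partial x_{0,j}}+r_1\frac{\partial}{\partial x_{1,j}},\qquad
\mathcal G=\sum_{j=1}^n\mathcal T_j^2-\sum_{i=0}^1r_i^2\langle b_i(x_i),\nabla_{x_i}\rangle.
$$

\begin{proposition}\label{coupling}
There is a probability measure $\pi$ on $\Omega_0\times\Omega_1$, with marginals $\mu_0$ and $\mu_1$, that has the following properties. Here $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\pi;\R^n)$.
\begin{enumerate}
\item[(i)] $\int\mathcal G\phi\,d\pi=0$ for every $\phi\in C_c^\infty(\Omega_0\times\Omega_1)$.
\item[(ii)] $(D,\dot D)=0$, and $(\dot D,g)=(D,A_ig)$ for every $g=g(x_i)$ in the domain of $A_i$.
\item[(iii)] $4\lam(\Omega_t+v)+2n\le r^{-2}\|\bar Y\|^2+\|r\bar Z+v\|^2$ for every $v\in\R^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take initial points with laws $\mu_0,\mu_1$, independent of $B$, and solve
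$$
dX_i=-r_i^2b_i(X_i)\,ds+\sqrt2\,r_i\,dB,\qquad i=0,1.
$$
With respect to the common filtration, $X_i$ is a Markov process in $\Omega_i$ with semigroup $e^{-sA_i}$. It has law $\mu_i$ at all times. Along the pair $(X_0,X_1)$ we have $dZ_i=-Y_i\,ds+\sqrt2\,dB$, so that
\begin{equation}\label{dD}
dD=\dot D\,ds.
\end{equation}

Let $\pi_T$ be the average over $s\in[0,T]$ of the law of $(X_0(s),X_1(s))$. These measures have fixed marginals, so they are tight in $\Omega_0\times\Omega_1$. Let $\pi$ be a weak limit along a sequence $T\to\infty$. Along this sequence,
\begin{equation}\label{limit}
\int F(x_i)G(x_k)\,d\pi_T\to\int F(x_i)G(x_k)\,d\pi\qquad\text{for }F\in L^2(\mu_i),\ G\in L^2(\mu_k).
\end{equation}
Indeed, one can approximate $F$ and $G$ in $L^2$ by bounded continuous functions, with an error independent of $T$.

By It\^o's formula, $|\int\mathcal G\phi\,d\pi_T|\le2\sup|\phi|/T$. This proves (i).

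For $g$ as in (ii), the process $g(X_i(s))+\int_0^s(A_ig)(X_i)\,d\tau$ is a square integrable martingale. Together with \eqref{dD}, this gives
$$
\E\langle D,g\rangle\Big|_0^T=T\int\big(\langle\dot D,g\rangle-\langle D,A_ig\rangle\big)\,d\pi_T,\qquad
\E|D|^2\Big|_0^T=2T\int\langle D,\dot D\rangle\,d\pi_T.
$$
The left-hand sides are bounded in $T$. Dividing by $T$ and using \eqref{limit}, we get (ii).

For (iii), set $X=t_0X_0+t_1X_1=r\bar Z$ and $\eta=\bar Y/r$. The process $X$ stays in the domain $\Omega_t$, and $dX=-r^2\eta\,ds+\sqrt2\,r\,dB$. Let $\psi$, $b$, $E$ be associated with $(\Omega_t,v)$, and put $w=-\ln\psi$ and $V=|x+v|^2/4$. Then $\nabla w=b/2$ and $\Delta w=E-V+|b|^2/4$, whence
$$
dw(X)=r^2\Big(E-V(X)-\tfrac14|\eta|^2+\tfrac14|\eta-b(X)|^2\Big)ds+\frac r{\sqrt2}\langle b(X),dB\rangle.
$$
Let $M$ be the local martingale $\frac r{\sqrt2}\int\langle\eta-b(X),dB\rangle$ and $[M]$ its quadratic variation. The last identity reads
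\begin{multline}\label{ito}
r^2\int_0^T\Big(V(X)+\tfrac14|\eta|^2-E\Big)ds\\
=w(X(0))-w(X(T))+\frac r{\sqrt2}\int_0^T\langle\eta,dB\rangle-\Big(M_T-\tfrac12[M]_T\Big).
\end{multline}
We divide by $T$ and examine the right-hand side. The laws of $X(T)$ are tight in $\Omega_t$, because $t_0C_0+t_1C_1$ is a compact subset of $\Omega_t$ whenever $C_i\subset\Omega_i$ are compact. So $w(X(T))/T\to0$ in probability. The stochastic integral divided by $T$ tends to $0$ in $L^2$, since $\E|\eta|^2$ is bounded in time. Finally, $\exp(M-\frac12[M])$ is a supermartingale, so $M_T-\frac12[M]_T>\varepsilon T$ has probability at most $e^{-\varepsilon T}$.

Consequently, for each $\varepsilon>0$, the nonnegative variable $\frac1T\int_0^T(V(X)+\frac14|\eta|^2)\,ds$ exceeds $E-\varepsilon$ with probability tending to $1$. The lower limit of its expectation is therefore at least $E$. By \eqref{limit}, this is (iii).
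\end{proof}

\begin{proof}[Proof of Theorem \ref{thm root}]
Write $\lambda_i=\lam(\Omega_i)$ and suppose first that the sets are connected. Apply Proposition \ref{coupling} with $r_0=r_1=1$ and $v_0=v_1=v=0$. By (iii) and \eqref{moments},
$$
4\lam(\Omega_t)+2n\le\|\bar Y\|^2+\|\bar Z\|^2=\sum_it_i(4\lambda_i+2n)-t_0t_1\big(\|\dot D\|^2+\|D\|^2\big).
$$
Since $\|D\|\ge W_2(\mu_0,\mu_1)$, we obtain \eqref{stab}. Since $(D,\dot D)=0$, the same estimate can be written as
\begin{equation}\label{deficit}
\lam(\Omega_t)\le t_0\lambda_0+t_1\lambda_1-\frac{t_0t_1}4\big\|(Y_0-Z_0)-(Y_1-Z_1)\big\|^2.
\end{equation}
By \eqref{moments}, $\|Y_i-Z_i\|=2\sqrt{\lambda_i}$. The triangle inequality now yields
$$
\lam(\Omega_t)\le t_0\lambda_0+t_1\lambda_1-t_0t_1\big(\sqrt{\lambda_0}-\sqrt{\lambda_1}\big)^2=\big(t_0\sqrt{\lambda_0}+t_1\sqrt{\lambda_1}\big)^2.
$$
The eigenvalue of an open set is the infimum of those of its components, and it decreases under inclusion. Hence \eqref{root} extends to all open sets. Optimality is shown in Section \ref{sec far}.
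\end{proof}

\section{The proofs of Theorem \ref{thm dim} and Corollary \ref{cor sym}}

\subsection{Centering}
Let $K$ be a bounded convex domain containing the origin. The number $\varphi(v)=\lam(K+v)-|v|^2/4$ is the first Dirichlet eigenvalue in $K$ of
$$
-\Delta+\tfrac14|x|^2+\tfrac12\langle x,v\rangle-\tfrac n2.
$$
As an infimum of affine functions, $\varphi$ is concave. Testing with a fixed small bump centered at $-\delta v/|v|$, for a small $\delta>0$, shows that $\varphi(v)\to-\infty$ as $|v|\to\infty$. By first order perturbation theory for a simple eigenvalue, $\varphi$ is differentiable and $\nabla\varphi(v)=\frac12\int x\,d\mu$, where $(\mu,b,N)$ is the ground state of $(K,v)$. We define
$$
\Lambda(K)=\max_{v\in\R^n}\Big(\lam(K+v)-\tfrac14|v|^2\Big)\ge\lam(K)>0,
$$
and we define $R(K)\in(0,1)$ by $4\Lambda=n(R^{-1}-R)^2$. A vector $v$ attains the maximum exactly when $\mu$ has barycenter $0$. In that case \eqref{moments} gives
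\begin{equation}\label{centered}
\int(|b|^2+|x|^2)\,d\mu=4\Lambda(K)+2n=n\big(R(K)^{-2}+R(K)^2\big).
\end{equation}

Now let $\Omega$ be any bounded convex domain and $m=m(\Omega)$. Then $K=\Omega-m$ contains the origin, and $v=m$ is a maximizer. Thus $\lam(\Omega)-|m|^2/4=\Lambda(K)>0$ and
\begin{equation}\label{rR}
r(\Omega)=R\big(\Omega-m(\Omega)\big).
\end{equation}

\subsection{A local inequality}

\begin{proposition}\label{local}
There is an absolute constant $\varepsilon_0>0$ with the following property. Let $K_0,K_1$ be bounded convex domains containing the origin, and let $r_i=R(K_i)$. If $|r_1-r_0|\le\varepsilon_0(r_0+r_1)$, then
$$
R\Big(\frac{K_0+K_1}2\Big)\ge\frac{r_0+r_1}2,
$$
and the inequality is strict if $r_0\ne r_1$.
\end{proposition}

\begin{proof}
Assume $r_0\le r_1$. Apply Proposition \ref{coupling} to $K_0,K_1$, with $t=1/2$, with these $r_i$, and with $v_i$ attaining $\Lambda(K_i)$. Then $Z_i$ and $Y_i$ have mean zero. Write
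$$
r_0=(1-\varepsilon)r,\qquad r_1=(1+\varepsilon)r,\qquad\theta_0=\frac{1-\varepsilon}2,\qquad\theta_1=\frac{1+\varepsilon}2,
$$
and set
$$
\rho_i=\|Y_i-Z_i\|,\qquad U=\dot D+r^2D.
$$
We have $\rho_i>0$. Otherwise $\psi_i$ would be a multiple of $e^{-|x|^2/(4r_i^2)}$ in $K_i$, and its extension by zero would not lie in $W^{1,2}(\R^n)$.

\smallskip
\emph{Step 1: the energy.} By \eqref{moments} and \eqref{centered},
$$
(Y_i,Z_i)=n,\qquad\|Y_i\|^2+r_i^4\|Z_i\|^2=n(1+r_i^4).
$$
Combined with $\rho_i^2=\|Y_i\|^2+\|Z_i\|^2-2n$, these give
\begin{equation}\label{norms}
\|Z_i\|^2=n+\frac{\rho_i^2}{1-r_i^4},\qquad\|Y_i\|^2=n-\frac{r_i^4\rho_i^2}{1-r_i^4}.
\end{equation}
Let $R=R((K_0+K_1)/2)$. Since $\bar Z$ has mean zero, $\|r\bar Z+v\|^2=r^2\|\bar Z\|^2+|v|^2$. Also $\|U\|^2=\|\dot D\|^2+r^4\|D\|^2$ by (ii). Maximizing over $v$ in (iii), we find
\begin{align}
nr^2(R^{-2}+R^2)&\le\|\bar Y\|^2+r^4\|\bar Z\|^2
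=\sum_i\theta_i\big(\|Y_i\|^2+r^4\|Z_i\|^2\big)-\theta_0\theta_1\|U\|^2\notag\\
&=n(1+r^4)+\theta_0\theta_1\big(\alpha\rho_0^2-\beta\rho_1^2-\|U\|^2\big),\label{energy}
\end{align}
where
$$
\alpha=\frac{r^4-r_0^4}{\theta_1(1-r_0^4)},\qquad\beta=\frac{r_1^4-r^4}{\theta_0(1-r_1^4)}.
$$
The function $R^{-2}+R^2$ is strictly decreasing on $(0,1)$. If $\varepsilon=0$, then $\alpha=\beta=0$ and \eqref{energy} gives $R\ge r$. It remains to prove that, for small $\varepsilon>0$,
\begin{equation}\label{goal}
\alpha\rho_0^2<\beta\rho_1^2+\|U\|^2.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $\|U\|$.} Let $S_i=(A_i+r^2)^{-1}$. For $F\in L^2(\mu_i;\R^n)$, property (ii) with $g=S_iF$ says that $(D,F)=(U,S_iF)$. Therefore
$$
(\dot D,Y_i)-(D,Z_i)=(U,Y_i)-(D,r^2Y_i+Z_i)=(U,g_i),
$$
where $g_i=Y_i-S_i(r^2Y_i+Z_i)$. From $A_iZ_i=Y_i$ we get $Z_i=S_i(Y_i+r^2Z_i)$, so that
$$
g_i=(Y_i-Z_i)+(1-r^2)S_i(Y_i-Z_i).
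$$
The function $Y_i-Z_i$ has mean zero, and $A_i\ge r_i^2\ge r_0^2$ on such functions by \eqref{gap}. Hence
$$
\|g_i\|\le C\rho_i,\qquad C=1+\frac{1-r^2}{r_0^2+r^2}.
$$
On the other hand, by the definitions of $D$ and $\dot D$ and by \eqref{norms},
$$
\sum_i\big[(\dot D,Y_i)-(D,Z_i)\big]=\|Y_0\|^2-\|Y_1\|^2+\|Z_0\|^2-\|Z_1\|^2=\rho_0^2-\rho_1^2.
$$
It follows that $\rho_0^2-\rho_1^2\le C\|U\|(\rho_0+\rho_1)$, that is, $\rho_0\le\rho_1+C\|U\|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\rho_0^2\le\Big(\frac1\beta+C^2\Big)\big(\beta\rho_1^2+\|U\|^2\big).
\end{equation}

\smallskip
\emph{Step 3: comparison of the constants.} We have
$$
\frac1\alpha-\frac1\beta=\theta_1\Big(\frac{1-r^4}{r^4-r_0^4}+1\Big)-\theta_0\Big(\frac{1-r^4}{r_1^4-r^4}-1\Big)=1+\kappa\,(r^{-4}-1),
$$
where
$$
\kappa=\frac12\left(\frac{1+\varepsilon}{1-(1-\varepsilon)^4}-\frac{1-\varepsilon}{(1+\varepsilon)^4-1}\right).
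$$
Moreover $C=(1-\sigma)+\sigma r^{-2}$, with $\sigma=1/(1+(1-\varepsilon)^2)\in(0,1)$. By convexity of the square,
$$
C^2\le1+\sigma\,(r^{-4}-1).
$$
The numbers $\kappa$ and $\sigma$ depend only on $\varepsilon$, and they tend to $5/8$ and $1/2$ respectively as $\varepsilon\to0$. Choose $\varepsilon_0$ so that $\kappa>\sigma$ for $0<\varepsilon\le\varepsilon_0$. Then $1/\beta+C^2<1/\alpha$. Since $\rho_0>0$, \eqref{CS} implies \eqref{goal}.
\end{proof}

\subsection{From local to global}

\begin{proof}[Proof of Theorem \ref{thm dim}]
Let $m_i=m(\Omega_i)$ and $K_i=\Omega_i-m_i$, and set $K_s=(1-s)K_0+sK_1$ and $\varrho(s)=R(K_s)$. As the sets are convex, $(1-\tau)K_s+\tau K_{s'}=K_{(1-\tau)s+\tau s'}$. So \eqref{CFLS} shows that $s\mapsto\lam(K_s+v)$ is convex for every $v$, and hence $s\mapsto\Lambda(K_s)$ is convex on $[0,1]$. In particular, $\varrho$ is continuous in $(0,1)$ and lower semicontinuous at $0$ and $1$.

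By continuity and Proposition \ref{local}, $\varrho$ is midpoint concave near every point of $(0,1)$. Thus it is concave in $(0,1)$ and, by lower semicontinuity, in $[0,1]$. In view of \eqref{rR}, $\varrho(t)\ge r_t$. Since $\Omega_t=K_t+m_t$, we conclude that
$$
4\lam(\Omega_t)\le|m_t|^2+4\Lambda(K_t)\le|m_t|^2+n\Big(\frac1{r_t}-r_t\Big)^2.
$$

Equality is clear when $\Omega_0=\Omega_1$. Conversely, suppose that it holds. Then $\varrho(t)=r_t$, so the concave function $\varrho$ is affine. By the strict inequality in Proposition \ref{local}, $\varrho$ is constant. Equality in \eqref{dim} now reads
$$
\lam(\Omega_t)=t_0\lam(\Omega_0)+t_1\lam(\Omega_1)-\frac{t_0t_1}4|y|^2,\qquad y=m_1-m_0.
$$
By \eqref{stab}, $W_2(\mu_{\Omega_0},\mu_{\Omega_1})\le|y|$. Under an optimal coupling, $x_1-x_0$ then has mean $y$ and variance zero. So $\mu_{\Omega_1}$ is the translate of $\mu_{\Omega_0}$ by $y$. This means that $\Omega_1=\Omega_0+y$ and that the eigenfunctions of $-\Delta+|x|^2/4$ satisfy $\psi_1(x+y)=\psi_0(x)$. Comparing their equations, we see that $|x+y|^2-|x|^2$ is constant in $\Omega_0$. Hence $y=0$.
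\end{proof}

\begin{proof}[Proof of Corollary \ref{cor sym}]
The eigenfunction of a symmetric domain is even. So $m(\Omega_s)=0$, and \eqref{def r} gives $\sqrt n\,r(\Omega_s)=\sqrt{\lambda_s+n}-\sqrt{\lambda_s}$. Inequality \eqref{dim} becomes $r(\Omega_t)\ge r_t$, which is \eqref{sym}. Next,
$$
\Big(\lambda_s+\frac n2\Big)^{-1/2}=\frac2{\sqrt n}\,G\big(r(\Omega_s)\big),\qquad G(r)=\frac r{\sqrt{1+r^4}}.
$$
The derivative $G'(r)=(1-r^4)(1+r^4)^{-3/2}$ is positive and decreasing on $(0,1)$, so \eqref{shift} follows. Equality in either inequality forces equality in \eqref{dim}.
\end{proof}

\section{The equality conditions of Theorem \ref{thm root}}

We shall use an elementary observation:
\begin{equation}\label{dense}
\text{if $\Omega_i$ is dense in a neighborhood of $y_i$ for $i=0,1$, then $t_0y_0+t_1y_1\in\Omega_t$.}
\end{equation}
Indeed, the conditions $y_0+t_1z\in\Omega_0$ and $y_1-t_0z\in\Omega_1$ define two open sets of vectors $z$. Both are dense near $0$, so they intersect.

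We also need two standard facts on capacity \cite[Chapter 3]{HP}. The quasi-continuous representative of a function in $W^{1,2}_0(\Omega)$ vanishes outside $\Omega$, up to a set of zero capacity. Removing a relatively closed set of zero capacity from an open set does not change $W^{1,2}_0$.

\begin{proof}[Proof of Theorem \ref{thm equality}]
Write $\lambda_i=\lam(\Omega_i)$.

(c)$\Rightarrow$(a). We have $\lambda_0=\lambda_1=\lam(K)$, and $\Omega_t=K$ by \eqref{dense}.

(a)$\Rightarrow$(c). By \eqref{stab}, $\mu_{\Omega_0}=\mu_{\Omega_1}$. So the two eigenfunctions, extended by zero, agree almost everywhere. Hence $\Omega_0$ and $\Omega_1$ differ by a null set, they have the same closure $F$, and $\lambda_0=\lambda_1$. Let $K=\Omega_t$. By \eqref{dense},
$$
\Omega_0\cup\Omega_1\subset\operatorname{int}F\subset K.
$$
Since $\lam(K)=\lambda_i$, the extension of $u_{\Omega_i}$ minimizes the Rayleigh quotient in the domain $K$. It therefore coincides with $u_K$, which is continuous and positive in $K$. Thus $K\setminus\Omega_i$ has zero capacity. In particular $\overline K=F$, so $t_0F+t_1F\subset F$. A closed set with this property is convex, and so is $K=\operatorname{int}F$.

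(a)$\Rightarrow$(b). This follows from \eqref{root} and $(t_0\sqrt{\lambda_0}+t_1\sqrt{\lambda_1})^2\le t_0\lambda_0+t_1\lambda_1$.

(b)$\Rightarrow$(a). It suffices to show that $\lambda_0=\lambda_1$. Suppose first that one of them, say $\lambda_0$, vanishes. The extension of $u_{\Omega_0}$ then has zero gradient, so it is constant and $\Omega_0$ is dense. Hence $\Omega_t=\R^n$ and $\lam(\Omega_t)=0$, and (b) gives $\lambda_1=0$.

Now let $a_i=\sqrt{\lambda_i}>0$, and assume that $\delta=a_1-a_0\ne0$. The functions $f_i=-a_i^{-1}\ln u_{\Omega_i}$ satisfy
\begin{equation}\label{eq f}
\Delta f_i=\langle x,\nabla f_i\rangle+a_i(1+|\nabla f_i|^2),\qquad\int|\nabla f_i|^2\,d\mu_{\Omega_i}=1.
\end{equation}
Let $\pi$ be the measure used in \eqref{deficit}, and let $\Sigma$ be its support in $\Omega_0\times\Omega_1$. Since $Y_i-Z_i=2a_i\nabla f_i(x_i)$, inequality \eqref{deficit} says that
$$
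\lam(\Omega_t)\le(t_0a_0+t_1a_1)^2-t_0t_1a_0a_1\|\nabla f_0(x_0)-\nabla f_1(x_1)\|^2.
$$
So $\nabla f_0(x_0)=\nabla f_1(x_1)$ on $\Sigma$.

If a smooth function $h$ vanishes on $\Sigma$, then so does each $\mathcal T_jh$. Indeed, for $\chi\in C_c^\infty(\Omega_0\times\Omega_1)$, Proposition \ref{coupling}(i) gives
$$
0=\int\mathcal G(\chi h^2)\,d\pi=2\int\chi\sum_j(\mathcal T_jh)^2\,d\pi.
$$
Here $r_0=r_1=1$, so we first deduce that $\nabla^2f_0(x_0)=\nabla^2f_1(x_1)$ on $\Sigma$. Subtracting the equations in \eqref{eq f}, we find that
$$
h=\langle x_1-x_0,\nabla f_0(x_0)\rangle+\delta\big(1+|\nabla f_0(x_0)|^2\big)
$$
vanishes on $\Sigma$. Put $Q=\nabla^2f_0(x_0)$ and $q=x_1-x_0+2\delta\nabla f_0(x_0)$. The identities $\mathcal T_jh=0$ and $\sum_j\mathcal T_j^2h=0$ on $\Sigma$ are
$$
Qq=0,\qquad\langle q,\nabla\Delta f_0\rangle+2\delta|Q|^2=0,
$$
where $|Q|$ is the Hilbert--Schmidt norm. Differentiating \eqref{eq f} gives
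\begin{equation}\label{diff}
\nabla\Delta f_0=\nabla f_0+Q(x_0+2a_0\nabla f_0).
\end{equation}
Using $Qq=0$ and $h=0$, we get $\langle q,\nabla\Delta f_0\rangle=\langle q,\nabla f_0\rangle=\delta(|\nabla f_0|^2-1)$. Therefore
$$
|\nabla f_0|^2+2|Q|^2=1\quad\text{on }\Sigma.
$$
Integrating against $\pi$ and using \eqref{eq f}, we obtain $Q=0$ throughout $\Omega_0$. Then \eqref{diff} gives $\nabla f_0=0$, which contradicts \eqref{eq f}.
\end{proof}

\section{Sharpness}\label{sec sharp}

We prove the optimality claims of Theorem \ref{thm root} and Remark \ref{rem sharp}. In each case we view $\lam(\Omega)$ as the first Dirichlet eigenvalue of $-\Delta+|x|^2/4-n/2$.

\subsection{Distant balls}\label{sec far}
Take $\Omega_0=B_2^n$ and $\Omega_1=B_2^n+y$, and let $|y|\to\infty$. Bounding the potential by its extreme values on $\Omega_s$, we get $\lam(\Omega_s)=s^2|y|^2/4+O(|y|)$. Also $W_2(\mu_{\Omega_0},\mu_{\Omega_1})=|y|+O(1)$. Convexity of $\lam^p$ with $p>0$ thus requires $t^{2p}\le t$, that is, $p\ge1/2$. The two sides of \eqref{stab} agree to leading order, so the constant $1/4$ cannot be increased.

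In this example the left-hand sides of \eqref{sym} and \eqref{shift} tend to $0$ and the right-hand sides do not. The same happens if $\Omega_1$ is replaced by the shell $\{|y|<|x|<|y|+1\}$. So neither symmetry nor convexity can be omitted from Corollary \ref{cor sym}.

\subsection{Centered balls in high dimension}
Let $n\ge3$ and $\rho>1$. Hardy's inequality $\int|\nabla\psi|^2\ge\frac{(n-2)^2}4\int\psi^2/|x|^2$ gives
$$
\lam(\rho B_2^n)\ge\frac14\min_{0<s\le\rho}\Big(\frac{n-2}s-s\Big)^2-1.
$$
The test function $|x|^{-(n-1)/2}\sin(\pi(\rho-|x|))$ on $\{\rho-1<|x|<\rho\}$ gives
$$
\lam(\rho B_2^n)\le\pi^2+\max_{\rho-1\le s\le\rho}\Big(\frac{(n-1)(n-3)}{4s^2}+\frac{s^2}4-\frac n2\Big).
$$
Hence
$$
\lim_{n\to\infty}\frac1n\lam\big(r\sqrt n\,B_2^n\big)=\frac14\Big(\frac1r-r\Big)^2\qquad\text{for every }r\in(0,1].
$$
For the balls of radii $r_0\sqrt n$ and $r_1\sqrt n$, both sides of \eqref{sym}, divided by $\sqrt n$, therefore tend to $(1-t)r_0+tr_1$. The limits of $\lambda_0/n$ and $\lambda_1/n$ can be any two nonnegative numbers. This proves the first claim of Remark \ref{rem sharp}.

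\subsection{Small centered balls}
Fix $n$ and let $j^2=\lambda(B_2^n)$. As $\rho\to0$,
$$
\lam(\rho B_2^n)=j^2\rho^{-2}-\frac n2+O(\rho^2).
$$
Let $0\le c<n/2$ and $g(\rho)=(\lam(\rho B_2^n)+c)^{-1/2}$. Then $g(\rho)/\rho\to1/j$ as $\rho\to0$, while $g(\rho)/\rho>1/j$ for small $\rho$. If $g$ were concave, $g(\rho)/\rho$ would be nonincreasing. So \eqref{shift} fails with $c$ in place of $n/2$. The case $c=0$ is the failure observed in \cite{MS}.

\end{document}
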